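\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\CZ}{\mathcal C}

\begin{document}

\title[Poincar\'e--Sobolev inequalities via the John--Nirenberg iteration]
{Weighted Poincar\'e--Sobolev inequalities via the John--Nirenberg iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Claros, P\'erez and
Zheng on the self-improvement of the inequality
\[
\frac1{|Q|}\int_Q|f(x)-f_Q|\,dx\le a(Q)
\]
for $a\in SD_p^s(w)$ and $w\in A_r$. One induction yields both the weak-type
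estimate at the Sobolev exponent and the exponential estimate, with the same
dependence on the weight and with explicit constants. The only tools are the
Calder\'on--Zygmund decomposition, H\"older's inequality and the definitions of
the weight constants.
\end{abstract}

\maketitle

\section{Introduction and main results}

The $(1,1)$ Poincar\'e inequality bounds the mean oscillation of a function on
a cube $Q\subset\R^n$ by $c_n\ell(Q)$ times the average of $|\nabla f|$ on $Q$.
Together with the definition of $\mathrm{BMO}$, it is the model for the
\emph{generalized Poincar\'e inequality}
\begin{equation}\label{eq:start}
\frac1{|Q|}\int_Q|f(x)-f_Q|\,dx\le a(Q)\qquad\text{for every cube }Q,
\end{equation}
where $f_Q=\frac1{|Q|}\int_Qf$ and $a$ assigns a nonnegative number to each
cube. Franchi, P\'erez and Wheeden \cite{FPW} discovered that \eqref{eq:start}
forces higher weighted integrability of $f$ once $a$ can be summed over disjoint
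cubes. We recall their condition along with the stronger one of P\'erez and Rela
\cite{PR}.

\begin{definition}
Let $w$ be a weight and $1\le p,s<\infty$. We write $a\in SD_p^s(w)$ if, for
some constant $C$,
\begin{equation}\label{eq:SD}
\Big(\frac1{w(Q)}\sum_j a(Q_j)^p\,w(Q_j)\Big)^{1/p}
\le C\Big(\frac{|\bigcup_jQ_j|}{|Q|}\Big)^{1/s}a(Q)
\end{equation}
whenever $\{Q_j\}$ are pairwise disjoint subcubes of a cube $Q$. The least such
$C$ is called $\|a\|$. The class $D_p(w)$ and the constant $\|a\|_{D_p(w)}$ are
defined by deleting the factor $(|\bigcup_jQ_j|/|Q|)^{1/s}$.
\end{definition}

For $w\in A_\infty$ and $a\in D_p(w)$, inequality \eqref{eq:start} improves to
a weak $L^p(w)$ estimate \cite{FPW}, and Canto and P\'erez \cite{CP} showed that
the constant grows at most linearly in $p$ and in $[w]_{A_\infty}$. For
$a\in SD_p^s(w)$ there is a strong $L^p(w)$ estimate. It was obtained for
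$A_\infty$ weights in \cite{PR}, and for all weights by Lerner, Lorist and
Ombrosi \cite{LLO}.

\subsection{Main self-improving result}

Claros, P\'erez and Zheng \cite[Theorem 1.5]{CPZ} proved that for $A_r$ weights
one can go beyond $p$ and reach a Sobolev exponent. The purpose of this note is
to give a simpler proof of their theorem, which we state with the constants that
our proof produces.

\begin{theorem}\label{thm:main}
Let $1\le p,r,s<\infty$, $w\in A_r$ and $a\in SD_p^s(w)$. Suppose that
$f\in L^1_{\mathrm{loc}}(\R^n)$ satisfies \eqref{eq:start}, and let $Q$ be any
cube.
\begin{itemize}
\item If $p<rs$ and $\frac1{p^*_{r,s}}=\frac1p-\frac1{rs}$, then
\begin{equation}\label{eq:weak}
\|f-f_Q\|_{L^{p^*_{r,s},\infty}\left(Q,\frac{w\,dx}{w(Q)}\right)}
\le 2^{n+4}\,p^*_{r,s}\,[w]_{A_\infty}[w]_{A_r}^{\frac1{rs}}\,\|a\|\,a(Q).
\end{equation}
\item If $p\ge rs$, then
\begin{equation}\label{eq:exp}
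\|f-f_Q\|_{\exp L\left(Q,\frac{w\,dx}{w(Q)}\right)}
\le 2^{n+6}\,[w]_{A_\infty}[w]_{A_r}^{\frac1p}\,\|a\|\,a(Q).
\end{equation}
\end{itemize}
\end{theorem}

In \cite{CPZ} the factors $2^{n+4}$ and $2^{n+6}$ are unspecified constants
$c_n$ and $c_{n,p}$. Thus \eqref{eq:exp} also removes a dependence on $p$.

\subsection{The method and earlier work}

The proof in \cite{CPZ} compares the level sets of the dyadic maximal function
with those of the sharp maximal function, and closes with an absorption
argument. Its main input is the exponential good-$\lambda$ inequality of
\cite[Corollary 1.4]{CP}, which rests in turn on an extension of the
John--Nirenberg theorem and on the sharp reverse H\"older inequality of
\cite{HP}. A further argument, involving all large exponents, leads from
\eqref{eq:weak} to \eqref{eq:exp}. The other established approach to estimates
of this kind combines sparse domination with weighted bounds for sparse sums;
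see \cite{LLO,LW}.

We use none of these results. We run the iteration by which John and Nirenberg
\cite{JN} treated $\mathrm{BMO}$, with two changes.

First, all cubes of the $k$th generation are decomposed at a common height
$\lambda_k$, a geometric sequence fixed in advance. A cube whose oscillation
exceeds $\lambda_k$ selects itself and simply passes to the next generation.
Such cubes need no separate treatment, so the sharp maximal function never
appears.

Second, the generations are measured with
\[
W(R)=w(R)+\frac1{[w]_{A_\infty}}\int_RM(w\chi_R)\,dx
\]
instead of $w(R)$. By the definition of $[w]_{A_\infty}$, the two agree up to a
factor $2$. Unlike $w$, however, $W$ drops by a definite amount whenever a
proportion of the Lebesgue measure of $R$ is discarded
(Lemma~\ref{lem:W}). This takes the place of the reverse H\"older inequality.

Both changes have antecedents. Raising the level by a power of the measure that
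remains is the scheme of Stampacchia's lemma \cite{St}, and is close in spirit
to the rearrangement inequalities of Bagby and Kurtz \cite{BK}. The idea of
replacing $w(R)$ by a comparable quantity that contracts along
Calder\'on--Zygmund cubes is used in \cite{CP}. There the quantity is
$|R|^{1/\rho'}(\int_Rw^\rho)^{1/\rho}$, and comparability is precisely the
reverse H\"older inequality. Finally, the pointwise bound behind
Lemma~\ref{lem:W} is the usual way of obtaining Carleson packing estimates from
$[w]_{A_\infty}$; see \cite{HP,OPRR}. Our contribution is the choice of $W$ and
of the heights, which reduces the theorem to the one-line recursion
\eqref{eq:rec}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls two textbook facts, with
their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Appendix~\ref{sec:app} records the changes needed for polynomial oscillations
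and for vector-valued functions.

\section{Some preliminaries and known results}\label{sec:prelim}

Cubes are half-open, with sides parallel to the axes. The family $\mathcal D(R)$
consists of the cube $R$ and all its dyadic descendants. For a probability
measure $\mu$ on $Q$,
\[
\|g\|_{L^{q,\infty}(Q,\mu)}=\sup_{t>0}t\,\mu(\{|g|>t\})^{1/q},\qquad
\|g\|_{\exp L(Q,\mu)}=\inf\Big\{\tau>0:\int_Q\big(e^{|g|/\tau}-1\big)\,d\mu\le1\Big\}.
\]

\subsection{Weights}

We write $w(E)=\int_Ew\,dx$, and $M$ is the uncentered Hardy--Littlewood maximal
operator over cubes. The $A_r$ constant and the Fujii--Wilson $A_\infty$
constant are
\[
[w]_{A_r}=\sup_R\frac{w(R)}{|R|^r}\,\big\|w^{-1/r}\big\|_{L^{r'}(R)}^r,
\qquad
[w]_{A_\infty}=\sup_R\frac1{w(R)}\int_RM(w\chi_R)\,dx.
\]
Both are finite for $w\in A_r$. Since $M(w\chi_R)\ge w(R)/|R|$ on $R$, we have
$[w]_{A_\infty}\ge1$. For measurable $E\subset Q$, H\"older's inequality gives
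$|E|\le w(E)^{1/r}\|w^{-1/r}\|_{L^{r'}(Q)}$, and so
\begin{equation}\label{eq:Ar}
\Big(\frac{|E|}{|Q|}\Big)^r\le[w]_{A_r}\frac{w(E)}{w(Q)}.
\end{equation}

\subsection{The Calder\'on--Zygmund decomposition}

Given a cube $R$ and $\lambda>0$, let $\CZ(R,\lambda)$ be the family of maximal
cubes $S\in\mathcal D(R)$ such that
\[
\frac1{|S|}\int_S|f-f_R|\,dx>\lambda.
\]
These cubes are pairwise disjoint. We put no restriction on $\lambda$, so the
case $\CZ(R,\lambda)=\{R\}$ is allowed.

\begin{lemma}\label{lem:CZ}
If $f$ satisfies \eqref{eq:start}, then
\begin{enumerate}
\item[(a)] $\sum_{S\in\CZ(R,\lambda)}|S|\le a(R)\,|R|/\lambda$;
\item[(b)] $|f_S-f_R|\le2^n\lambda$ for each $S\in\CZ(R,\lambda)$;
\item[(c)] $|f-f_R|\le\lambda$ a.e.\ on the part of $R$ not covered by
$\CZ(R,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sum the inequalities $\lambda|S|<\int_S|f-f_R|$ and use
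\eqref{eq:start}. Part (b) is trivial if $S=R$. Otherwise the parent
$\widehat S$ of $S$ fails the selection criterion, and
$|f_S-f_R|\le\frac{2^n}{|\widehat S|}\int_{\widehat S}|f-f_R|\le2^n\lambda$.
Part (c) follows from the Lebesgue differentiation theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\Lambda=[w]_{A_\infty}\ge1$ and
$W(R)=w(R)+\Lambda^{-1}\int_RM(w\chi_R)\,dx$. By the definition of $\Lambda$,
\begin{equation}\label{eq:comp}
w(R)\le W(R)\le2w(R).
\end{equation}

\begin{lemma}\label{lem:W}
If $\{S_j\}$ are pairwise disjoint subcubes of a cube $R$, then
\[
\sum_jW(S_j)\le W(R)-\frac{w(R)}{\Lambda}\Big(1-\frac{\sum_j|S_j|}{|R|}\Big).
\]
\end{lemma}

\begin{proof}
The function $M(w\chi_R)$ is at least $M(w\chi_{S_j})$ on $S_j$, and at least
$w(R)/|R|$ on the rest of $R$. Hence
\[
\int_RM(w\chi_R)\,dx\ge\sum_j\int_{S_j}M(w\chi_{S_j})\,dx
+w(R)\Big(1-\frac{\sum_j|S_j|}{|R|}\Big).
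\]
Divide by $\Lambda$ and add $w(R)\ge\sum_jw(S_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying $w$ by a constant, we may assume that $w(Q)=1$. We may also assume
that $a(Q)>0$, since otherwise $f=f_Q$ a.e.\ on $Q$. Set
\[
\beta=\min\Big\{\frac1{rs},\frac1p\Big\},\qquad
\alpha=\frac1p-\beta,\qquad
A=[w]_{A_r}^{\beta}\,\|a\|\,a(Q)>0.
\]
Thus $\alpha=1/p^*_{r,s}\in(0,1)$ if $p<rs$, and $\alpha=0$ if $p\ge rs$.

\smallskip
\noindent\textbf{Step 1: the hypothesis on $a$.}
Let $\F$ be a family of disjoint subcubes of $Q$ with union $\Omega$. Since
$r\beta\le1/s$, \eqref{eq:Ar} gives
$(|\Omega|/|Q|)^{1/s}\le([w]_{A_r}w(\Omega))^\beta$. By H\"older's inequality
and \eqref{eq:SD},
\begin{equation}\label{eq:sum}
\sum_{R\in\F}a(R)w(R)
\le\Big(\sum_{R\in\F}a(R)^pw(R)\Big)^{1/p}w(\Omega)^{1-\frac1p}
\le A\,w(\Omega)^{1-\alpha}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the iteration.}
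For $k\ge0$ put
\[
\theta=1-\frac1{4\Lambda},\qquad
\delta_k=2\theta^k,\qquad
\lambda_k=4A\,\delta_k^{-\alpha},\qquad
t_k=2^n\sum_{0\le j<k}\lambda_j.
\]
Define families of disjoint cubes by
\[
\F_0=\{Q\},\qquad \F_{k+1}=\bigcup_{R\in\F_k}\CZ(R,\lambda_k),
\]
and let $\Omega_k$ be the union of the cubes of $\F_k$. By
Lemma~\ref{lem:CZ}(b), $|f_R-f_Q|\le t_k$ for $R\in\F_k$. By
Lemma~\ref{lem:CZ}(c), it follows that $|f-f_Q|\le t_k+\lambda_k\le t_{k+1}$
a.e.\ on $\Omega_k\setminus\Omega_{k+1}$. Consequently
\begin{equation}\label{eq:off}
|f-f_Q|\le t_k\qquad\text{a.e.\ on }Q\setminus\Omega_k.
\end{equation}

Let $W_k=\sum_{R\in\F_k}W(R)$, so that $\frac12W_k\le w(\Omega_k)\le W_k$ by
\eqref{eq:comp}. We show by induction that $W_k\le\delta_k$. This is clear for
$k=0$; assume it for some $k$. For $R\in\F_k$, Lemmas~\ref{lem:W} and
\ref{lem:CZ}(a) give
\[
\sum_{S\in\CZ(R,\lambda_k)}W(S)
\le W(R)-\frac{w(R)}{\Lambda}+\frac{a(R)w(R)}{\Lambda\lambda_k}.
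\]
Summing over $R\in\F_k$ and using \eqref{eq:sum}, we get
\begin{equation}\label{eq:rec}
W_{k+1}\le W_k-\frac{w(\Omega_k)}{\Lambda}
+\frac{A\,w(\Omega_k)^{1-\alpha}}{\Lambda\lambda_k}
\le\Big(1-\frac1{2\Lambda}\Big)\delta_k+\frac{\delta_k}{4\Lambda}
=\delta_{k+1},
\end{equation}
which completes the induction.

\smallskip
\noindent\textbf{Step 3: the two estimates.}
Let $t>0$ and $m(t)=w(\{x\in Q:|f(x)-f_Q|>t\})$. Since $t_0=0$ and
$t_k\to\infty$, there is $k\ge0$ with $t_k\le t<t_{k+1}$. By \eqref{eq:off},
$m(t)\le w(\Omega_k)\le\delta_k$.

If $\alpha>0$, Bernoulli's inequality gives
$\theta^\alpha\le1-\frac{\alpha}{4\Lambda}$, and therefore
\[
t\,m(t)^\alpha\le t_{k+1}\delta_k^\alpha
=2^{n+2}A\sum_{j=0}^k\theta^{(k-j)\alpha}
\le\frac{2^{n+2}A}{1-\theta^\alpha}
\le\frac{2^{n+4}\Lambda A}{\alpha}.
\]
This is \eqref{eq:weak}.

If $\alpha=0$, put $T=2^{n+4}\Lambda A$, so that
$t<t_{k+1}=\frac{k+1}{4\Lambda}T$. As $\frac34\le\theta\le e^{-1/(4\Lambda)}$,
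we have $m(t)\le3\theta^{k+1}\le3e^{-t/T}$. Hence
\[
\int_Q\big(e^{|f-f_Q|/(4T)}-1\big)w\,dx
=\frac1{4T}\int_0^\infty e^{t/(4T)}m(t)\,dt
\le\frac3{4T}\int_0^\infty e^{-3t/(4T)}\,dt=1.
\]
The $\exp L$ norm of $f-f_Q$ is thus at most $4T$, which is \eqref{eq:exp}.
\end{proof}

\begin{remark}
Steps 2 and 3 use only \eqref{eq:start}, \eqref{eq:sum} and
$[w]_{A_\infty}<\infty$, and they are valid for all $0\le\alpha\le1$. If
$a\in D_p(w)$ with $1\le p<\infty$, then H\"older's inequality gives
\eqref{eq:sum} with $\alpha=1/p$ and $A=\|a\|_{D_p(w)}a(Q)$. So the same
argument proves the theorem of \cite{FPW,CP} for $w\in A_\infty$, in the form
\[
\|f-f_Q\|_{L^{p,\infty}\left(Q,\frac{w\,dx}{w(Q)}\right)}
\le2^{n+4}\,p\,[w]_{A_\infty}\|a\|_{D_p(w)}\,a(Q).
\]
\end{remark}

\appendix
\section{Polynomials and vector-valued functions}\label{sec:app}

The function $f$ enters the proof only through Lemma~\ref{lem:CZ} and the
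triangle inequality. This gives the extensions in
\cite[Theorems A.1 and B.1]{CPZ} as well.

For functions with values in $\ell_q$, $q\ge1$, replace absolute values by norms
throughout. The constants do not change.

For polynomial oscillations, replace $f_R$ by $P_Rf$, the orthogonal projection
of $f$ onto the polynomials of degree at most $d$ on $R$, both in
\eqref{eq:start} and in the definition of $\CZ(R,\lambda)$. There is
$\gamma=\gamma(n,d)\ge1$ such that
$\|P_Sg\|_{L^\infty(S)}\le\frac\gamma{|S|}\int_S|g|$ for every cube $S$ and
$g\in L^1(S)$; see \cite[Section 8]{PR}. Parts (a) and (c) of
Lemma~\ref{lem:CZ} hold as before, and (b) becomes
\[
\|P_Sf-P_Rf\|_{L^\infty(S)}=\|P_S(f-P_Rf)\|_{L^\infty(S)}\le2^n\gamma\lambda.
\]
The proof now applies with $\gamma t_k$ in place of $t_k$. It gives
\eqref{eq:weak} and \eqref{eq:exp} for $f-P_Qf$, with both right-hand sides
multiplied by $\gamma$.

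\begin{thebibliography}{OPRR}

\bibitem[BK]{BK} R. J. Bagby and D. S. Kurtz,
\emph{A rearranged good $\lambda$ inequality},
Trans. Amer. Math. Soc. \textbf{293} (1986), 71--81.

\bibitem[CP]{CP} J. Canto and C. P\'erez,
\emph{Extensions of the John--Nirenberg theorem and applications},
Proc. Amer. Math. Soc. \textbf{149} (2021), 1507--1525.

\bibitem[CPZ]{CPZ} A. Claros, C. P\'erez and L. Zheng,
\emph{From generalized Poincar\'e to Poincar\'e--Sobolev inequalities via
self-improving methods}, arXiv:2606.08556 (2026).

\bibitem[FPW]{FPW} B. Franchi, C. P\'erez and R. L. Wheeden,
\emph{Self-improving properties of John--Nirenberg and Poincar\'e inequalities
on spaces of homogeneous type},
J. Funct. Anal. \textbf{153} (1998), 108--146.

\bibitem[HP]{HP} T. Hyt\"onen and C. P\'erez,
\emph{Sharp weighted bounds involving $A_\infty$},
Anal. PDE \textbf{6} (2013), 777--818.

\bibitem[JN]{JN} F. John and L. Nirenberg,
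\emph{On functions of bounded mean oscillation},
Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem[LLO]{LLO} A. K. Lerner, E. Lorist and S. Ombrosi,
\emph{Operator-free sparse domination},
Forum Math. Sigma \textbf{10} (2022), e15.

\bibitem[LW]{LW} E. Lorist and C. Wagenaar,
\emph{The two-weight fractional Poincar\'e--Sobolev sandwich},
arXiv:2604.08416 (2026).

\bibitem[OPRR]{OPRR} S. Ombrosi, C. P\'erez, E. Rela and I. P. Rivera-R\'ios,
\emph{A note on generalized Fujii--Wilson conditions and BMO spaces},
Israel J. Math. \textbf{238} (2020), 571--591.

\bibitem[PR]{PR} C. P\'erez and E. Rela,
\emph{Degenerate Poincar\'e--Sobolev inequalities},
Trans. Amer. Math. Soc. \textbf{372} (2019), 6087--6133.

\bibitem[St]{St} G. Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second
ordre \`a coefficients discontinus},
Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--257.

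\end{thebibliography}

\end{document}
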